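\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\eps{\epsilon}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathbb{T}}

\title{A continuum of equilibria for the noisy majority vote process on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, below an absolute noise level, the noisy majority vote process has a continuum of mutually singular extremal equilibria on every tree of minimum degree at least $3$. Time may be discrete or continuous, and the noise may have any bias. If the degrees are bounded and the noise is small and takes both signs, each configuration with well separated interfaces relaxes exponentially fast to its own equilibrium. This carries the conclusions of Bramson and Gray (2021) to degrees $3$ and $4$, where Ding and Huang (2025) obtained two equilibria in discrete time. We also find the critical noise on the $d$-regular tree asymptotically as $d\to\infty$.
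\end{abstract}

\section{Introduction}

\subsection{The process and its equilibria}

Let $\T$ be a locally finite tree with vertex set $V$, and write $\T_d$ for the $d$-regular tree. The noisy majority vote process $\sigma(t)\in\{-1,1\}^V$ has two parameters $\eps_+,\eps_-\ge0$, with total noise $\eps=\eps_++\eps_-\le1$. In \textbf{discrete time} all vertices are updated simultaneously at integer times. In \textbf{continuous time} they are updated at the points of independent Poisson processes of rate $1$. Independently of everything else, an update is a \textbf{noise} setting the spin to $\pm1$ with probability $\eps_\pm$, and a \textbf{vote} with probability $1-\eps$. A voting vertex adopts the spin held by most of its neighbors just before the update, and keeps its own spin if they are evenly split. The noise is \textbf{symmetric} if $\eps_+=\eps_-$.

Let $\mathcal L$ be the generator (in discrete time, the transition operator minus the identity). An \textbf{equilibrium} is a probability measure $\mu$ with $\int\mathcal Lf\,d\mu=0$ for all local functions $f$. In discrete time, or for bounded degrees, this just means that $\mu$ is invariant \cite{Lig85}. In the remaining case the definition does not require a construction of the infinite system.

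Bramson and Gray \cite{BG21} proved that for $d\ge5$ and small noise the continuous-time process on $\T_d$ has uncountably many mutually singular equilibria, which attract nearby initial states exponentially fast. Ding and Huang \cite{DH25} reached $d=3,4$ with a weaker conclusion: in discrete time and for small symmetric noise, the plus and minus equilibria differ. Our first theorem gives a continuum of equilibria on every tree of minimum degree at least $3$.

\begin{thm}\label{thm:main}
There is an absolute constant $\eps_0>0$ such that the following holds in discrete and in continuous time. If all degrees of $\T$ are at least $3$ and $\eps_++\eps_-\le\eps_0$, then the noisy majority vote process on $\T$ has a continuum of mutually singular extremal equilibria.
\end{thm}

The degrees need not be bounded here, and the noise may be one-sided. The second theorem describes a large family of equilibria and gives the rate of convergence. An \textbf{interface edge} of $\eta\in\{-1,1\}^V$ is an edge whose endpoints have opposite spins.

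\begin{thm}\label{thm:pattern}
For every $\Delta\ge3$ there is $\eps_1(\Delta)>0$ such that the following holds in discrete and in continuous time. Suppose that all degrees of $\T$ lie in $[3,\Delta]$, that $0<\eps\le\eps_1$, and that $\min(\eps_+,\eps_-)\ge\eps^\kappa$ for some $\kappa\ge1$. Then for every $\eta$ whose interface edges are at pairwise distance at least $300\kappa$ there is an extremal equilibrium $\mu_\eta$ with the following properties.
\begin{enumerate}[(1)]
\item $\mu_\eta(\sigma_x\ne\eta_x)\le\sqrt\eps$ for all $x\in V$, and the measures $\mu_\eta$ are mutually singular.
\item Let $\sigma(0)$ be obtained from $\eta$ by flipping the spins independently, each with probability at most $\eps$. Then, with $c=c(\eps_+,\eps_-)>0$, for all finite $B\subset V$ and all $t\ge0$,
\[
\big\|\P(\sigma_B(t)\in\cdot)-\mu_\eta(\sigma_B\in\cdot)\big\|_{\mathrm{TV}}\le|B|e^{-ct}.
\]
\end{enumerate}
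\end{thm}

For symmetric noise we may take $\kappa=2$, so a separation of $600$ works for all small $\eps$.

\begin{rmk}\label{rmk:bridge}
On $\T_3$ and $\T_4$, Theorem~\ref{thm:pattern} needs noise of both signs. Let $\eps_+=0<\eps_-$, let the interface edges of $\eta$ be disjoint, and suppose that two of them are joined by a path of pluses. The minuses of $\eta$ never change. Almost surely the whole path is minus at some time. From then on each of its vertices has two minus neighbors, so it stays minus forever. We call such a path of reversed spins a \textbf{bridge}.
\end{rmk}

\subsection{Related works}

\begin{enumerate}[i]
\item The majority vote process.

On $\T_2=\mathbb Z$ the equilibrium is unique for all $\eps_\pm>0$ \cite{Gra82}. Besides \cite{BG21,DH25}, the closest work is that of De Gaspari \cite{DG25}, which treats discrete time. It reproves the theorem of \cite{DH25} with Toom contours, allows one-sided noise, bounds the space-time clusters of errors around a constant configuration, and covers graphs of bounded degree with large expansion. Gong \cite{Gon24} studies general neighborhood structures, in particular those with finite self-supporting sets. On $\T_3$ and $\T_4$ we know of no earlier proof of non-ergodicity in continuous time, nor of the existence of a third extremal equilibrium in either time setting.

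\item Stability of eroders.

Our counting argument descends from Toom's theorem \cite{Too80}, and especially from the proofs of Berman and Simon \cite{BS88} and G\'acs \cite{Gac95}, which follow a few extreme points of a cluster backward in time; see also \cite{SST22}. Comparing a continuous-time system with a discrete eroder is the method of Gray \cite{Gra99} on $\mathbb Z^d$, recently extended in \cite{CL26}. Dominating the deviations from a fixed configuration by an auxiliary process is the starting point of \cite{BG21}. By Remark~\ref{rmk:bridge}, erosion alone cannot give Theorem~\ref{thm:pattern}.

\item Gibbs measures on trees.

Bleher and Ganikhodjaev \cite{BlG90} built uncountably many pure states of the Ising model by joining plus and minus subtrees along a path, and Lemma~\ref{lem:continuum} borrows this geometry. Theorem~\ref{thm:pattern} is a dynamical counterpart of the Gibbs states with sparse broken bonds in \cite{GRS12,CKL22}. Those constructions rest on a Gibbs description, which is not available here.
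\end{enumerate}

\subsection{A word on the proofs}

We cut time into blocks and dominate the wrong spins by a \emph{cluster process}. In each round this process adds some rare faults, takes the closure under two-neighbor bootstrap percolation, and removes the leaves. On a tree its clusters merge and shrink but never split. We explain a wrong spin by following paths inside these clusters backward in time. A path gains a vertex in each round, and only faults can make up for this gain. This is a version of the observation in \cite{DH25} that $n$ votes need $n+1$ supporters. Since clusters never split, the explanation is a tree, and such trees are easy to count.

The main difficulty is that a bridge does not shrink. It must wait for a noise of the right sign, which comes with a small probability $\alpha$ per round. Summing over a waiting time costs a factor $1/\alpha$, which is more than a single fault can offset. We show that if the same bridge appears twice in succession, then the helpful noise did occur in between, and its probability cancels this factor. The other waiting periods are few because the interface edges are far apart (Lemma~\ref{lem:waits}).

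\subsection{The range of the noise and of the trees}

For large degree we can locate the transition. Outside a window of relative width $o(1)$ for $1-\eps$, there is either one extremal equilibrium or a continuum of them.

\begin{thm}\label{thm:critical}
Fix $\delta>0$ and let $d$ be large enough. In discrete and in continuous time, the process on $\T_d$ with symmetric noise has
\begin{enumerate}[(1)]
\item a continuum of mutually singular extremal equilibria if $(1-\eps)\sqrt d\ge\sqrt{\pi/2}+\delta$;
\item a unique equilibrium if $(1-\eps)\sqrt d\le\sqrt{\pi/2}-\delta$.
\end{enumerate}
\end{thm}

The constant agrees with the mean-field prediction of \cite{CSH15} and with the threshold for noisy majority formulas \cite{ES03}, whose recursion we use for part (1).

The Ising model has a phase transition on every tree of branching number greater than $1$ \cite{Lyo89}. This condition cannot replace the degree assumption in Theorem~\ref{thm:main}, and neither can nonamenability.

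\begin{prop}\label{prop:leaves}
Attach $M$ leaves to every vertex of $\T_3$, where $M$ is a large even number. On the resulting tree, the discrete-time process with symmetric noise has a unique equilibrium for every $\eps\in(0,1]$.
\end{prop}

We do not know whether, for fixed $d$, non-uniqueness always implies a continuum of extremal equilibria, nor whether Theorem~\ref{thm:pattern} extends to unbounded degrees.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:pattern}: the cluster process}

This section derives both theorems from two propositions and two lemmas, whose proofs are given in Sections~\ref{sec:witness} and~\ref{sec:ingredients}. Until Section~\ref{sec:range}, all degrees of $\T$ are at least $3$.

\subsection{Notations}

The letter $C$ denotes constants that may change from one occurrence to the next. We write $t-$ for the instant just before $t$; in discrete time all times are integers and $t-=t-1$. All processes are driven by the same updates. Since the vote is monotone, this coupling preserves the order between configurations.

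\begin{defi}
A random subset $X$ of a countable set is \textbf{$p$-sparse} if $\P(S\subset X)\le p^{|S|}$ for every finite $S$.
\end{defi}

Summing over the partitions of $S$ into two parts gives two facts. The union of independent $p$-sparse and $p'$-sparse sets is $(p+p')$-sparse. If $X\subset\mathbb Z$ is $p$-sparse, then $X\cup(X+1)$ is $2\sqrt p$-sparse.

\subsection{Domination by the cluster process}

\begin{defi}\label{def:cluster}
Let $K$ be a finite tree with a set $A$ of \textbf{slow} vertices. For $n\ge1$, let $F_n\subset K$ and $H_n\subset A\setminus F_n$. We call $(x,n)$ a \textbf{fault} if $x\in F_n$, and a \textbf{healing} if $x\in H_n$. The \textbf{cluster process} starts from $Z_0=\emptyset$, and round $n$ transforms $Z_{n-1}$ as follows.
\begin{enumerate}[(1)]
\item \textbf{Insertions.} As long as some vertex outside the current set belongs to $F_n$ or has at least two neighbors in the current set, insert the first such vertex in a fixed order. Call the result $Y_n$.
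\item \textbf{Pruning.} Delete simultaneously all $x\in Y_n\setminus F_n$ that either have no neighbor in $Y_n$, or have exactly one and do not belong to $A\setminus H_n$. Call the result $Z_n$.
\end{enumerate}
\end{defi}

An \textbf{operation} is a single insertion or a pruning, and a \textbf{cluster} is a connected component of the current set. What a pruning leaves of a cluster is connected or empty. Hence a cluster meets at most one of the clusters present after the next operation, which we call its \textbf{successor}. A cluster is an \textbf{ancestor} of itself and of its iterated successors. The \textbf{age} of a cluster is the largest number of prunings separating it from one of its ancestors.

In the next two propositions, $C$ depends only on an upper bound for the degrees of $K$.

\begin{prop}\label{prop:single}
Suppose that $A=\{a\}$, that there are no healings, and that the set of faults is $p$-sparse. Then $\{n:a\in Y_n\}$ is $Cp^{1/3}$-sparse.
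\end{prop}

\begin{prop}\label{prop:many}
Suppose that the slow vertices are at pairwise distance at least $L$, that the pairs $(\mathbf 1_{x\in F_n},\mathbf 1_{x\in H_n})$ are independent over $(x,n)$, and that for some $\alpha\in(0,1/2]$,
\[
\P(x\in F_n)\le p\quad(x\in K),\qquad \alpha\le\P(a\in H_n)\le2\alpha\quad(a\in A).
\]
If $\rho:=Cp\alpha^{-15/L}\le1/2$, then for all $x$, $n$ and $m\ge0$,
\[
\P(x\text{ lies in a cluster of }Y_n\text{ of age at least }m)\le2\rho\,(1+\alpha/2)^{-m}.
\]
\end{prop}

We now relate the cluster process to the spins. Fix a reference configuration $\eta$, and call a spin \textbf{wrong} if it differs from $\eta$ and \textbf{correct} otherwise. Let $U$ be a finite subtree of $\T$. The spins in $U$ follow the updates, and the spins outside $U$ may evolve in any way.

\begin{defi}\label{def:cells}
For each interface edge $e$ of $\eta$ that meets $U$, form a \textbf{slow cell} from the vertices of $e\cap U$, called \textbf{inner}, and their other neighbors in $U$, called \textbf{outer}. We assume that these cells are disjoint. Each remaining vertex of $U$ is a cell by itself. Let $K$ be the tree obtained from $U$ by contracting each cell, and let $A$ be the set of slow cells.

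Fix $\tau>0$, with $\tau=2$ in discrete time. \textbf{Block} $n$ is the interval $((n-1)\tau,n\tau]$, and $I_n$ is its closure. A vertex $x$ is \textbf{bad} in a block if it receives a noise of sign $-\eta_x$ there, or if it has no update in one of the two halves of the block. A cell is \textbf{faulty} in block $n$ if one of its vertices is bad in this block, or has a neighbor outside $U$ that is wrong at some time in $I_n$.
\end{defi}

\begin{lem}\label{lem:compare}
Suppose that $F_n$ contains all cells that are faulty in block $n$, and that the inner vertices of the cells in $H_n$ receive only noise updates in block $n$. Let $\xi(t)$ be the set of cells containing a wrong spin at time $t$. If $\xi((n-1)\tau)\subset Z_{n-1}\cup F_n$, then
\[
\xi(t)\subset Y_n\quad\text{for all }t\in I_n,\qquad\text{and}\qquad\xi(n\tau)\subset Z_n.
\]
The same holds for a process that is held at $\eta$ until some time and follows the updates afterwards.
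\end{lem}

\subsection{The case of a single interface edge}

Root $\T$ at any vertex, and let $\Lambda_R$ be the ball of radius $R$ around the root. For a vertex $y$ other than the root, the \textbf{cone} $\T^y$ consists of $y$ and its descendants. The \textbf{plus cone process} $\sigma^y$ starts from all plus on $\T^y$ and follows the updates in $\T^y\cap\Lambda_R$. The rest of $\T^y$ is frozen at $+1$, and the parent of $y$ is frozen at $-1$. The minus cone process is defined by reversing these initial and frozen spins.

\begin{lem}\label{lem:continuum}
Suppose that there is $q<1/2$ such that, for all $R,y,t$ and for both cone processes on $\T^y$, the spin of $y$ at time $t$ differs from its initial value with probability at most $q$. Then there is a continuum of mutually singular extremal equilibria.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q\le1/4$ be a small absolute constant, to be fixed at the end. Choose first $\tau$ and then $\eps_0$ so that a vertex is bad in a given block with probability at most $q^8$. This is possible because that probability is at most $2\eps$ in discrete time and at most $\eps\tau+2e^{-\tau/2}$ in continuous time.

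The assumptions are symmetric in the two signs, so we consider only plus cone processes, with reference spin $+1$ in the cone. Fix $R$ and let
\[
B_y=\{n\ge1:\sigma^y_y(t)=-1\text{ for some }t\in I_n\}.
\]
This set depends only on the updates in $\T^y$. By monotonicity,
\begin{equation}\label{eq:mono}
\sigma^z_z(t)\le\sigma^y_z(t)\qquad\text{for all }z\in\T^y .
\end{equation}
Call a vertex a \textbf{hub} if its degree is at least $18$. We claim that $B_y$ is $q$-sparse for every $y$, and $C_1q^4$-sparse if $y$ is a hub, where $C_1$ is an absolute constant. By Lemma~\ref{lem:compare} and Proposition~\ref{prop:single} we will be able to pass through the vertices of small degree, and each hub will restore what is lost in doing so. For $y\notin\Lambda_R$ we have $B_y=\emptyset$. So let $y\in\Lambda_R$, and assume the claim for all proper descendants of $y$.

\textbf{Case 1:} $y$ is a hub, of degree $D$. Let $X'$ be the set of $n$ that belong to $B_z$ for at least $D/2-1$ children $z$ of $y$. These sets $B_z$ are independent and $q$-sparse. Summing over the choice of the children for each $n$ shows that $X'$ is sparse with parameter
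\[
2^Dq^{D/2-1}=4(2\sqrt q)^{D-2}\le2^{18}q^8.
\]
Let $X$ be the union of $X'$ and the set of blocks in which $y$ is bad. It is $2^{19}q^8$-sparse.

Suppose that $\sigma^y_y(t)=-1$ with $t\in I_n$, and that $y$ is bad in neither block $n$ nor (if $n\ge2$) block $n-1$. Then the last update of $y$ up to time $t$ lies in one of these blocks and is a vote. At least $D/2-1$ children were minus just before it, so by \eqref{eq:mono} that block belongs to $X'$. Thus $B_y\subset X\cup(X+1)$, and $B_y$ is $C_1q^4$-sparse with $C_1=2^{11}$.

\textbf{Case 2:} $y$ is not a hub. Let $U$ be the component of $y$ in the set of vertices of $\T^y\cap\Lambda_R$ that are not hubs. Apply Definition~\ref{def:cells} to $\sigma^y$, with $\eta=+1$ on $\T^y$ and $\eta=-1$ elsewhere. There is one slow cell $a$, it contains $y$, and the degrees of $K$ are at most $17^2$.

The only neighbors of $U$ that can be wrong are hubs $z\in\T^y$, and by \eqref{eq:mono} such a hub is correct throughout $I_n$ unless $n\in B_z$. So let $F_n$ consist of the cells that contain a vertex bad in block $n$ or the parent of a hub $z$ with $n\in B_z$, and let $H_n=\emptyset$. The cones of these hubs are disjoint from each other and from $U$. Hence the faults of different cells are independent, and those of one cell form a union of boundedly many independent $C_1q^4$-sparse sets. The set of faults is therefore $Cq^4$-sparse. Lemma~\ref{lem:compare} gives $B_y\subset\{n:a\in Y_n\}$. By Proposition~\ref{prop:single}, $B_y$ is $C_2q^{4/3}$-sparse for an absolute constant $C_2$.

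Choosing $q$ with $C_1q^4\le q$ and $C_2q^{4/3}\le q$ completes the induction. The theorem now follows from Lemma~\ref{lem:continuum}.
\end{proof}

\subsection{The case of multiple interface edges}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Here $C$ depends only on $\Delta$. Let $\sigma$ start at time $0$ as in part (2), and for $s\ge0$ let $\sigma^{(s)}$ start from $\eta$ at time $-s$. We will show that for all $x\in V$ and $t\ge0$,
\begin{equation}\label{eq:couple}
\P(\sigma^{(s)}_x(t)\ne\eta_x)\le\sqrt\eps,\qquad \P(\sigma_x(t)\ne\sigma^{(s)}_x(t))\le e^{-ct}.
\end{equation}

Partition all of $\T$ into cells as in Definition~\ref{def:cells}. Let $U$ be a finite connected union of cells containing $x$, and freeze the spins outside $U$ at $\eta$. Since the degrees are bounded, the spins in \eqref{eq:couple} are almost surely unaffected once $U$ is large. So it suffices to prove \eqref{eq:couple} in $U$. The tree $K$ has degrees at most $2\Delta^2$, and its slow vertices are at pairwise distance at least $300\kappa-2\ge L:=298\kappa$.

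In continuous time take $\tau=2\log(1/\eps)$. Index the rounds by the blocks, and start the cluster process from the empty set at a multiple of $\tau$ before $-s$. Let $F_n$ be the set of faulty cells, and add to $F_1$ the cells in which $\sigma(0)$ has a wrong spin. Let $H_n$ be the set of slow cells outside $F_n$ whose inner vertices receive only noise updates in block $n$. These variables have the independence required in Proposition~\ref{prop:many}, and we may take $p=C\eps\log(1/\eps)$.

Let $2\alpha$ be the probability that both inner vertices of a slow cell are updated in each half of a block and receive only noise of the correct sign. It is the same for all slow cells, and $2\alpha(1-p)\le\P(a\in H_n)\le2\alpha$. In discrete time $2\alpha=(\eps_+\eps_-)^2$. In continuous time
\[
2\alpha=\prod_{\pm}\big[e^{-\tau/2}(e^{\eps_\pm\tau/2}-1)\big]^2\ge\eps^4(\eps_+\eps_-)^2 .
\]
In both cases $\alpha\ge\eps^{9\kappa}$. Hence, if $\eps_1(\Delta)$ is small,
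\[
2\rho\le C\eps^{1-135/298}\log(1/\eps)\le\sqrt\eps .
\]
Lemma~\ref{lem:compare} applies to both $\sigma$ and $\sigma^{(s)}$, with the same cluster process. The first bound in \eqref{eq:couple} thus follows from Proposition~\ref{prop:many} with $m=0$.

Suppose that the two processes disagree at $(x,t)$, with $t$ in block $n\ge1$. An update can end in a disagreement only if it is a vote and the vertex or one of its neighbors disagreed just before. We can therefore trace a trajectory of disagreements from $(x,t)$ back to time $0$, moving by nearest-neighbor steps. At a disagreement, one of the two spins is wrong. By Lemma~\ref{lem:compare}, the cell of the trajectory stays in one cluster of $Y_m$ during $I_m$ for $1\le m\le n$, and it belongs to $Z_m$ at time $m\tau$ for $1\le m<n$. So the cell of $x$ lies in a cluster of $Y_n$ of age at least $n-1$. This has probability at most $\sqrt\eps\,(1+\alpha/2)^{1-n}\le(1+\alpha/2)^{-n}$, which proves \eqref{eq:couple} with $c=\tau^{-1}\log(1+\alpha/2)$.

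We return to the infinite tree. Taking $\sigma(0)=\eta$ in \eqref{eq:couple} and shifting time, we get
\[
\P\big(\sigma_x^{(s)}(t)\ne\sigma_x^{(s')}(t)\big)\le e^{-c(t+s)}\qquad\text{for }s'\ge s.
\]
So $\sigma^{(s)}(t)$ converges in probability as $s\to\infty$, say to $\sigma^*(t)$. The limit is a stationary version of the process, and we let $\mu_\eta$ be its marginal. As $\sigma^*(t)$ is a fixed function of the updates shifted by $t$, this stationary process is ergodic in time. Hence $\mu_\eta$ is extremal. Letting $s\to\infty$ in \eqref{eq:couple} gives part (2) and the bound in part (1). That bound shows that the measures $\mu_\eta$ are distinct, and distinct extremal invariant measures are mutually singular.
\end{proof}

\section{Proof of Propositions \ref{prop:single} and \ref{prop:many}}\label{sec:witness}

Throughout this section $C$ depends only on the degree bound for $K$. Paths are self-avoiding and oriented, a single vertex counts as a path, and $|\gamma|$ is the number of vertices of $\gamma$.

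\subsection{Witnesses}

Suppose that $x\in Y_n$. We build a rooted tree, the \textbf{witness} of $(x,n)$, by undoing the operations one at a time, starting from $Y_n$. We maintain a family of paths lying in distinct clusters of the current set, at most one of which is \textbf{flagged}. At first the family consists of the flagged path $\{x\}$. Whenever one of the five rules below is applied to a path $\gamma$, we create a \textbf{node} carrying $\gamma$, and we replace $\gamma$ by the paths specified in the rule. The children of the node are the nodes next created from those paths.

\emph{Undoing the pruning of round $m$.} To each path $\gamma\subset Z_m$ we apply the first of the following rules that fits. A flag stays with its path.
\begin{enumerate}[(1)]
\item \textbf{Idle.} If $\gamma$ has two distinct endpoints and both lie in $A\setminus H_m$, keep $\gamma$.
\item \textbf{Growth.} If $\gamma$ can be extended at one end by a vertex of $Y_m$, extend it by one such vertex.
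\item \textbf{Stall.} Otherwise keep $\gamma$, and record a fault $(v,m)$ with $v$ an endpoint of $\gamma$.
\end{enumerate}
The fault in (3) exists. Indeed, either $\gamma$ is an isolated vertex of $Y_m$, or both its endpoints have exactly one neighbor in $Y_m$ and one of them is not in $A\setminus H_m$. Such a vertex survives the pruning only if it belongs to $F_m$.

\emph{Undoing the insertion of $v$ in round $m$.} Let $v_1,\dots,v_j$ be the neighbors of $v$ in the current set, and let $\Gamma_1,\dots,\Gamma_j$ be their clusters once $v$ is removed. These clusters are distinct because $K$ is a tree. At most one path $\gamma$ lies in the cluster of $v$, and only this path can be affected.
\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item \textbf{Split.} If $v\in\gamma$, replace $\gamma$ by $j$ paths. The $i$th is $\gamma\cap\Gamma_i$ if this is nonempty, and $\{v_i\}$ otherwise. If $\gamma$ is flagged and $j\ge1$, pass the flag to the path in an oldest $\Gamma_i$. If $j\le1$, then $(v,m)$ is a fault, and we record it.
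\item \textbf{Jump.} Suppose that $\gamma$ is flagged and lies in a $\Gamma_i$ that is not among the oldest. Number the clusters so that $\gamma\subset\Gamma_1$ and $\Gamma_2$ is an oldest one. Let $\gamma'$ be the longer of $\gamma$ and the path from the first vertex of $\gamma$ to $v_1$. Replace $\gamma$ by the unflagged path $\gamma'$ and the flagged path $\{v_2\}$.
\end{enumerate}
If neither rule applies, no node is created. All choices, and the order of the children, are made by a fixed convention. Since $Z_0=\emptyset$, the witness is finite and its leaves are splits with $j=0$.

Two properties follow from the construction. First, along any line of descent, the clusters containing the paths are successors of one another when read forward in time. Second, the flag always moves to an oldest ancestor, so
\begin{equation}\label{eq:age}
\text{the age of the cluster of $x$ in $Y_n$}=\#\{\text{flagged idle, growth and stall nodes}\}.
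\end{equation}
The \textbf{weight} of a witness is the number of distinct faults that it records. It is at least $1$.

\begin{lem}\label{lem:size}
The subtree rooted at a node carrying $\gamma$ contains at least $|\gamma|$ splits. A witness of weight $k$ has at most $2k$ splits, at most $3k-2$ growth and stall nodes together, and at most $5k$ nodes that are not idle.
\end{lem}

\begin{proof}
The paths that replace $\gamma$ have at least $|\gamma|-1$ vertices in total at a split, $|\gamma|+1$ at a growth node, and at least $|\gamma|$ at any other node. By induction from the leaves, in the subtree rooted at a node carrying $\gamma$ we have
\begin{equation}\label{eq:balance}
|\gamma|+\#\{\text{growth nodes}\}\le\#\{\text{splits}\}.
\end{equation}
The splits with at most one child record distinct faults, so there are at most $k$ of them. They include all leaves, so at most $k-1$ nodes have two or more children. Thus there are at most $2k-1$ splits and jumps together, and by \eqref{eq:balance} at most $2k-2$ growth nodes. The stalls also record distinct faults, so there are at most $k$ of them.
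\end{proof}

\subsection{Enumeration of witnesses}

\begin{defi}
A \textbf{wait} is a maximal chain of consecutive idle nodes, and its \textbf{duration} is the number of nodes in it. The \textbf{shape} of a witness is the ordered tree obtained by contracting each wait to one node. It retains the type, path and flag of each node, and the vertex $v$ of each stall and split. It retains neither rounds nor durations.
\end{defi}

Every path in the family creates a node at every pruning. Hence $n$, the shape and the durations determine the round of every node, and with it the recorded faults.

\begin{lem}\label{lem:count}
For fixed $x$, the witnesses of weight $k$ have at most $C^k$ possible shapes.
\end{lem}

\begin{proof}
The child of a wait is not idle, so by Lemma~\ref{lem:size} a shape has at most $10k$ nodes. Number the edges at each vertex of $K$. List the nodes in depth-first order, writing for each its type, its flag, its number of children, and the following data.
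\begin{itemize}
\item For a growth node: which end is extended, and the number of the new edge.
\item For a stall: which end is recorded.
\item For a split: the numbers at $v$ of the edges $vv_i$, and for each child whether it is the part of $\gamma$ before $v$, the part after $v$, or a new single vertex.
\item For a jump: $|\gamma|$ in unary, the edge numbers along the path from the first vertex of $\gamma$ through $v_1$ and $v$ to $v_2$, and which of the two candidates is $\gamma'$.
\end{itemize}
A jump takes at most $C|\gamma'|$ symbols, and any other node at most $C$. There are no jumps below an unflagged node, so the unflagged children of the jumps have disjoint subtrees. By Lemma~\ref{lem:size}, the sum of $|\gamma'|$ over all jumps is at most $2k$. The list is thus a word of length at most $Ck$ in an alphabet of size at most $C$.

This word determines the shape. First we compute the lengths of all paths, going from the leaves to the root. Then we recover the paths themselves, going from the root $\{x\}$ to the leaves. At a split, the position of $v$ in $\gamma$ is given by the length of the part before $v$, which is already known.
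\end{proof}

\subsection{Proof of Proposition \ref{prop:single}: a single slow vertex}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
We may assume that $p$ is small. With only one slow vertex there are no idle nodes. Moreover, $a$ is deleted only when it is isolated, in which case its cluster has no successor.

Let $S$ be finite, and suppose that $a\in Y_n$ for all $n\in S$. Cut $S$ between consecutive elements $n<n'$ whenever $a$ is deleted in one of the rounds $n,\dots,n'-1$. This divides $S$ into groups. For a group of size $\ell$ with largest element $n$, the cluster of $a$ in $Y_n$ has age at least $\ell-1$. By \eqref{eq:age} and Lemma~\ref{lem:size}, the witness of $(a,n)$ has weight at least $\ell/3$.

The witnesses of different groups record disjoint sets of faults. Indeed, if the witness of $(a,n)$ records $(v,m)$, then the cluster of $v$ in $Y_m$ is an ancestor of the cluster of $a$ in $Y_n$. Successors are unique, so a fault shared by the witnesses of $(a,n)$ and $(a,n')$, with $n<n'$, would make the cluster of $a$ in $Y_n$ an ancestor of the one in $Y_{n'}$. This is impossible if $a$ is deleted in between.

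There are at most $2^{|S|}$ divisions into groups. By Lemma~\ref{lem:count} and sparseness, a division with group sizes $\ell_1,\ell_2,\dots$ occurs with probability at most
\[
\prod_i\sum_{k\ge\ell_i/3}(Cp)^k\le\prod_i2(Cp)^{\ell_i/3}\le\big(2(Cp)^{1/3}\big)^{|S|}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:many}: the general case}

\begin{defi}
Let $W$ be a wait. Its \textbf{region} is the set of nodes that are not idle and whose nearest wait above is $W$. Its \textbf{followers} are the waits whose nearest wait strictly above is $W$. We call $W$ \textbf{paid} if its region contains a growth or stall node, say of round $m$, with the following property: some endpoint $a$ of the path of $W$ belongs to $H_m$ and lies in the same cluster of $Y_m$ as the path of that node.
\end{defi}

For each paid wait, \textbf{mark} one such node with the choice of the endpoint $a$. The resulting healings $(a,m)$ are distinct. This is because regions are disjoint, and different nodes created at the pruning of round $m$ have their paths in different clusters of $Y_m$.

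\begin{lem}\label{lem:waits}
If the slow vertices are at pairwise distance at least $L$, then a witness of weight $k$ has at most $15k/L$ waits that are not paid.
\end{lem}

\begin{proof}
Let $W$ be a wait with path $\gamma$. It falls into exactly one of the following cases.

\textbf{Case 1:} $W$ has no follower. Its region is then the whole subtree below it. By Lemma~\ref{lem:size}, the region has at least $|\gamma|\ge L$ nodes.

\textbf{Case 2:} $W$ has at least two followers. The waits form a forest whose leaves are the waits of Case 1. So Case 2 occurs at most as often as Case 1.

\textbf{Case 3:} $W$ is flagged and has exactly one follower, which is unflagged. Then $W$ is the lowest flagged wait. This happens at most once, and hence at most as often as Case 1.

In the two remaining cases, $W$ has exactly one follower $W^*$, with path $\gamma^*$, and both or neither of them are flagged. The line of descent from $W$ to $W^*$ then never passes to the unflagged child of a jump.

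\textbf{Case 4:} $\gamma$ and $\gamma^*$ have different sets of endpoints. The symmetric difference of their edge sets has a vertex of odd degree, and all such vertices are slow. It therefore contains a path between two distinct slow vertices, and has at least $L$ edges.

Consider a node on the line strictly between $W$ and $W^*$. In passing to the next node of the line, the edge set of the path changes by at most $1$ plus the total number of vertices in the paths of the other children. This is immediate from rules (2), (3) and (4), and for a jump it follows from $|\gamma'|\ge|\gamma|$ in rule (5). The subtrees of these other children contain no wait, so they lie in the region of $W$. They are disjoint, and by Lemma~\ref{lem:size} each has at least as many nodes as its top path has vertices. Summing along the line, we see that the region of $W$ has at least $L$ nodes.

\textbf{Case 5:} $\gamma$ and $\gamma^*$ have the same endpoints, and hence the same vertices. We show that $W$ is paid. The node just below $W$ carries $\gamma$ and is not idle. If it is a growth or stall node of round $m$, then rule (1) failed. So an endpoint of $\gamma$ belongs to $H_m$, and $W$ is paid.

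Otherwise this node is a split or a jump. Just before the corresponding insertion, $\gamma$ is not contained in the cluster followed by the line. For a split, one vertex of $\gamma$ is missing. For a jump, $\gamma\subset\Gamma_1$ while the line continues in $\Gamma_2$. On the other hand, if $m^*$ is the round of the top node of $W^*$, then $\gamma$ is contained in the cluster of $Z_{m^*}$ followed by the line. Run time forward from $Z_{m^*}$. As long as none of its vertices is deleted, $\gamma$ stays in the successors of this cluster. So a vertex $a$ of $\gamma$ is deleted before the insertion, and we let $m>m^*$ be the first round in which this happens.

Since $\gamma\subset Y_m$, the deleted vertex $a$ is an endpoint of $\gamma$ and has exactly one neighbor in $Y_m$. It is slow, so $a\in H_m$. The line has a node at the pruning of round $m$, whose path lies in the same cluster of $Y_m$ as $\gamma$. This node is strictly between $W$ and $W^*$, so it is a growth or stall node in the region of $W$. Hence $W$ is paid.

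The regions are disjoint and contain at most $5k$ nodes in total. So Cases 1 and 4 together occur at most $5k/L$ times, and the same bound holds for each of Cases 2 and 3.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
By Lemmas~\ref{lem:size} and~\ref{lem:count}, witnesses of weight $k$ have at most $3^{5k}C^k$ marked shapes. Fix one of them, with $w$ waits and $h$ marks. By Lemma~\ref{lem:waits},
\begin{equation}\label{eq:hw}
w-15k/L\le h\le w\le5k .
\end{equation}
Fix also durations $t_1,\dots,t_w$ for which it arises from some witness of $(x,n)$ of weight $k$. These data prescribe $k$ distinct faults and $h$ distinct healings. They also prescribe $\sum_it_i$ distinct pairs that are not healings: take the first vertex of the path of each idle node, together with its round.

The healings are disjoint from the other two families, since the data can occur. At most $k$ pairs of the third family are among the faults, and we discard those. By independence and $1-\alpha\ge1/2$, the data occur with probability at most
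\[
(2p)^k(2\alpha)^h(1-\alpha)^{t_1+\dots+t_w}.
\]
By \eqref{eq:age}, the age $g$ of the cluster of $x$ is at most $3k+\sum_it_i$. Furthermore,
\[
\sum_{t\ge1}\big((1+\alpha/2)(1-\alpha)\big)^t\le\sum_{t\ge1}(1-\alpha/2)^t\le2/\alpha .
\]
Summing over the durations and using \eqref{eq:hw}, we find that the marked shape contributes at most
\[
2^{3k}(2p)^k(2\alpha)^h(2/\alpha)^w\le\big(2^{14}p\,\alpha^{-15/L}\big)^k
\]
to $\E[(1+\alpha/2)^g;\,x\in Y_n]$. This expectation is therefore at most $\sum_{k\ge1}\rho^k\le2\rho$, and Markov's inequality finishes the proof.
\end{proof}

\section{Proof ingredients of Theorems \ref{thm:main} and \ref{thm:pattern}}\label{sec:ingredients}

It remains to prove Lemmas~\ref{lem:compare} and~\ref{lem:continuum}.

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
A vertex $x$ of degree at least $3$ can be wrong after a vote only if at least two of its neighbors had spin $-\eta_x$. So the following holds during block $n$ for every vertex of a cell $Q\notin F_n$.
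\begin{enumerate}[(a)]
\item If the vertex is not inner, it can be wrong after an update only if two of its neighbors in $U$ were wrong just before.
\item If the vertex is inner, it can be wrong after an update only if the update is a vote and an outer vertex of $Q$ was wrong just before.
\end{enumerate}
We use only (a), (b) and the fact that spins change only at updates. All three remain true for a process that is held at $\eta$ for a while. Note that two adjacent cells are joined by exactly one edge, and that an outer vertex has exactly one neighbor in its cell, which is inner.

We have $\xi((n-1)\tau)\subset Y_n$. Suppose that $t\in I_n$ is the first time at which a cell $Q\notin Y_n$ contains a wrong vertex. Then $Q\notin F_n$, and $Q$ has no wrong vertex at time $t-$. By (b) the vertex is not inner. By (a), $Q$ is adjacent to two cells of $\xi(t-)\subset Y_n$. This contradicts the definition of $Y_n$, and so $\xi(t)\subset Y_n$ throughout $I_n$.

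Now let $Q\in Y_n\setminus Z_n$. Then $Q\notin F_n$, so each of its vertices is updated in both halves of the block. Also, $Q$ has at most one neighbor in $Y_n$, so at most one vertex outside $Q$ and adjacent to it is ever wrong during $I_n$. There are three possibilities.
\begin{itemize}
\item $Q$ is not slow. By (a), its vertex is correct after its last update.
\item $Q$ is slow and has no neighbor in $Y_n$. By (a), the outer vertices are correct from the middle of the block on. By (b), the inner vertices are correct after their last updates.
\item $Q\in H_n$. By (b), the inner vertices are correct from the middle of the block on. By (a), the outer vertices are correct after their last updates.
\end{itemize}
In each case $Q\notin\xi(n\tau)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:continuum}]
Every vertex has at least two children, so infinitely many disjoint cones branch off any ray. Label their roots $y_{i,j}$ with $i,j\ge1$. Given $s\in\{-1,1\}^{\mathbb N}$, start the process from the configuration equal to $s_i$ on each $\T^{y_{i,j}}$ and to $+1$ elsewhere, and freeze it outside $\Lambda_R$. By monotonicity, $y_{i,j}$ can have spin $-s_i$ only if it does so in its cone process of sign $s_i$. These cone processes are independent. With $\theta=1/2-q$, Hoeffding's inequality gives
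\begin{equation}\label{eq:hoeffding}
\P\Big(\frac1n\sum_{j=1}^ns_i\sigma_{y_{i,j}}(t)\le\theta\Big)\le e^{-\theta^2n/2}\qquad\text{for all }i,n,t,R.
\end{equation}
The time averages of the laws of this finite Markov chain converge to a stationary law $\mu_R$. We have $\int\mathcal Lf\,d\mu_R=0$ whenever $f$ depends only on the spins in $\Lambda_R$. Since $\mathcal Lf$ is local, any subsequential weak limit $\mu$ of the $\mu_R$ is an equilibrium, and it inherits the bounds \eqref{eq:hoeffding}. By the Borel--Cantelli lemma, $\mu$ is carried by
\[
\Omega_s=\Big\{\sigma:\liminf_{n\to\infty}\frac1n\sum_{j=1}^ns_i\sigma_{y_{i,j}}>0\text{ for all }i\Big\}.
\]
The equilibria form a compact, convex and metrizable set. By Choquet's theorem $\mu$ is a mixture of extremal equilibria, so one of these is also carried by $\Omega_s$. The sets $\Omega_s$ are pairwise disjoint, which proves the lemma.
\end{proof}

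\section{Proof of Theorem \ref{thm:critical} and Proposition \ref{prop:leaves}}\label{sec:range}

In this section the noise is symmetric, $\beta=1-\eps$, and $C$ is absolute.

\begin{proof}[Proof of Theorem~\ref{thm:critical}(1)]
Modify the plus cone process so that a vote gives $+1$ if the spins of the $d-1$ children sum to at least $2$, and $-1$ otherwise. This can only lower the spins. In the modified process, the trajectories of the children of a vertex are independent of each other and of the updates of that vertex.

Let $m=u/\sqrt d$, and let $S$ be a sum of $d-1$ independent signs of mean $m$. For fixed $u>0$, the central limit theorem gives $2\P(S\ge2)-1\to2\Phi(u)-1$, where $\Phi$ is the standard normal distribution function. Since $2\Phi'(0)=\sqrt{2/\pi}$, we can fix $u=u(\delta)$ so small that $\beta(2\P(S\ge2)-1)\ge m$ for all large $d$.

If the children of a vertex have mean spin at least $m$ at all times, then so does the vertex, as we see by conditioning on the time of its last update. By induction from the boundary of $\Lambda_R$, this holds at every vertex of the cone. Lemma~\ref{lem:continuum} now applies with $q=(1-m)/2$.
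\end{proof}

For the two uniqueness statements, let $\sigma^+$ and $\sigma^-$ be the monotone limits, as $s\to\infty$, of the processes started at time $-s$ from all plus and all minus. They are stationary, and every equilibrium lies between their marginals. So it suffices to show that they agree almost surely.

\begin{proof}[Proof of Theorem~\ref{thm:critical}(2)]
Let $b(\nu)=2^{-\nu}\binom{\nu}{\lfloor\nu/2\rfloor}$. This sequence is nonincreasing, with $b(\nu)^2\le1/(\nu+1)$ and $b(\nu)^2\sim2/(\pi\nu)$. Let $\omega$ record the update times and which updates are votes, but not the signs of the noise. Put $h(x,t)=\P(\sigma^+_x(t)\ne\sigma^-_x(t)\mid\omega)$.

At a vote $(x,t)$, call a neighbor of $x$ \textbf{fresh} if its last update before $t$ is a noise and, in continuous time, comes after the previous vote at $x$. The sign of this noise has not yet passed through $x$. Hence, given $\omega$, the fresh neighbors carry independent uniform signs at time $t-$. These signs are common to $\sigma^\pm$, and independent of the spins of $x$ and of its other neighbors in both processes. Changing one of the latter spins changes the outcome of the vote for at most one value of the sum of the fresh signs. So, if there are $\nu$ fresh neighbors,
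\[
h(x,t)\le b(\nu)\sum_{z:\,\mathrm{dist}(z,x)\le1}h(z,t-).
\]
After a noise update, $h$ vanishes. Iterating $k$ times, we get
\begin{equation}\label{eq:walks}
\P(\sigma^+_{x_0}(0)\ne\sigma^-_{x_0}(0))\le\sum_{x_1,\dots,x_k}\beta^k\,\E'\prod_{i=0}^{k-1}b(\nu_i).
\end{equation}
The sum is over walks with $\mathrm{dist}(x_i,x_{i+1})\le1$. Here $t_0$ is the last update of $x_0$ up to time $0$, and $t_{i+1}$ is the last update of $x_{i+1}$ before $t_i$. The expectation $\E'$ is conditioned on the updates $(x_i,t_i)$, $i<k$, being votes, and $\nu_i$ is the number of fresh neighbors at $(x_i,t_i)$. By assumption there is $\theta=\theta(\delta)<1$ such that $\beta\sqrt{(2/\pi+o(1))/d}\le\theta/d$ for large $d$. In particular $\eps=1-o(1)$.

\emph{Discrete time.} The $\nu_i$ dominate independent $\mathrm{Bin}(d-1,\eps)$ variables. So \eqref{eq:walks} is at most $(d+1)^k(\theta/d)^k$, which tends to $0$ as $k\to\infty$.

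\emph{Continuous time.} Root the tree at $x_0$. The gaps $u_i=t_i-t_{i+1}$ are independent standard exponentials. Given $t_0,\dots,t_{k-1}$, the updates off the time segments traversed by the walk are still Poisson. Call $i$ \textbf{repeated} if $x_j=x_i$ for some $j$ with $i<j<k$. Let $J_i=(t_{i+1},t_i)$ if $i$ is repeated, and $J_i=(-\infty,t_i)$ otherwise.

Choose $d-2$ children of $x_i$ different from $x_{i+1}$. The walk does not visit them during $J_i$. Let $\nu_i'\le\nu_i$ count those that are fresh at $(x_i,t_i)$ through a noise in $J_i$. This variable depends only on the updates of $x_i$ and its children during $J_i$, and the intervals $J_i$ belonging to the same vertex are disjoint. So, given the times, the $\nu_i'$ with $x_i$ at even depth are independent, and so are those with $x_i$ at odd depth. By the Cauchy--Schwarz inequality, the conditional expectation of $\prod_ib(\nu_i)$ is at most $\prod_i\sqrt{e_i}$, where $e_i$ is the conditional expectation of $b(\nu_i')^2$.

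Let $s$ be the minimum of $|J_i|$ and the time from the previous vote at $x_i$ to $t_i$. It stochastically dominates the minimum of $|J_i|$ and an exponential variable of rate $\beta\le C/\sqrt d$. Given $s$, the variable $\nu_i'$ is $\mathrm{Bin}(d-2,\eps(1-e^{-s}))$. The mean of $b(\nu_i')^2$ given $s$ is therefore at most $\min\{1,C/(d\min(s,1))\}$, and it is $(2/\pi+o(1))/d$ if $s\ge d^{1/4}$. The values of the exponential variable below $d^{1/4}$ contribute at most $C\beta(\log d+d^{1/4})/d=o(1/d)$. Thus
\[
e_i\le\frac{C}{d\min(u_i,1)}\quad\text{if $i$ is repeated},\qquad e_i\le\frac{2/\pi+o(1)}{d}\quad\text{otherwise}.
\]
Since $\E\min(u_i,1)^{-1/2}<\infty$, a walk with $r$ repeated indices contributes at most $C^r(\theta/d)^k$ to \eqref{eq:walks}.

Now $r$ is at most the number of steps that land on a vertex already visited. A step to a visited child can be matched with the latest earlier step back along the same edge. Hence $r\le2j$, where $j$ is the number of steps that do not go to a child. So \eqref{eq:walks} is at most $(d+2C^2)^k(\theta/d)^k$, which tends to $0$ as $k\to\infty$ if $d$ is large.
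\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leaves}]
Let $h$ be the probability that $\sigma^+$ and $\sigma^-$ disagree at a given vertex $x$ of $\T_3$. It depends neither on $x$ nor on the time. Let $S$ be a sum of $M$ independent signs of mean $\beta$, and put $r=\P(|S|\le2)$.

Condition on the updates up to time $t-2$, and suppose that the processes agree at $(x,t-2)$. Then they agree on the leaves attached to $x$ at time $t-1$. The sum of these leaf spins is distributed as $\pm S$, independently of the spins of $\T_3$ at time $t-1$. A disagreement at $(x,t)$ then requires a vote, a leaf sum in $[-2,2]$, and a disagreement at time $t-1$ at one of the three neighbors of $x$ in $\T_3$. Therefore
\[
h\le\beta(h+3rh).
\]
If $\eps\le1/32$, then $r\le2^M(\eps/2)^{M/2-1}\le2^M8^{4-M}\eps$. If $\eps\ge1/32$, then $r\le C/\sqrt M$. So for large $M$ we have $r\le\eps/3$ for all $\eps\in(0,1]$. This gives $h\le(1-\eps^2)h$, and hence $h=0$. The two processes then agree on the leaves as well.
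\end{proof}

\end{document}
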